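\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}

\title{Counting the light cones of a Finsler spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short proof is given of Minguzzi's theorem that a reversible
Lorentz-Finsler Lagrangian in dimension at least three has exactly two timelike
cones at each point. The count is obtained by maximizing one function on the
intersection of a cone with a translate of another. The proof is self-contained
and needs only two derivatives of the Lagrangian. A separate degree computation
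shows that the number of cones is also two without reversibility.
\end{abstract}

\section{Introduction}

In Lorentzian geometry the division of timelike vectors into a future and a past
cone is a fact of linear algebra. In Finsler geometry the Lagrangian is not
quadratic in the velocities, and the same statement becomes a global problem on
each tangent space.

In Asanov's approach \cite{asanov} the problem does not arise, as the Lagrangian
is given only on a cone chosen in advance. In Beem's approach \cite{beem} it is
given on all non-zero vectors, and the cones have to be found. Since they depend
only on the restriction of the Lagrangian to one tangent space, the following
setting is sufficient.

\begin{definition}
A {\em Lorentz-Minkowski space} $(V,L)$ is a real vector space $V$ of finite
dimension $n+1$ with a function $L\colon V\to\mathbb{R}$ such that
$L(sv)=s^2L(v)$ for $s>0$, $L$ is $C^2$ on $V\backslash 0$, and the Hessian $g_v$
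of $L$ has signature $(-,+,\dots,+)$ at every $v\ne0$. It is {\em reversible} if
$L(-v)=L(v)$ for all $v$. The set of {\em timelike} vectors is
$I=\{v\colon L(v)<0\}$.
\end{definition}

Work of Beem \cite{beem} and Perlick \cite{perlick} shows that the connected
components of $I$ are convex. Beem also found that in the plane there can be many
of them.

\begin{example}\label{ex}
In polar coordinates on $\mathbb{R}^2$ let $L=r^2\cos k\theta$, with $k\ge2$ an
integer (see \cite{beem}, \cite[Example 2.4]{lmo}). The Hessian has negative
determinant and $I$ has $k$ components. For even $k$ the Lagrangian is reversible.
\end{example}

Two questions therefore arise for $\dim V\ge3$:
\begin{itemize}
\item[(i)] Does $I$ have exactly two components when $L$ is reversible?
\item[(ii)] Does it have exactly two components for every $L$?
\end{itemize}

Minguzzi answered (i) affirmatively, for $L$ of class $C^{3,1}$, in the main
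theorem of \cite[Theorem 7]{min}. Later accounts \cite{lmo,sanchez} quote the
result from that paper, and we know of no other proof. The argument first
establishes the convexity of the components of the causal sublevel sets of $L$,
through the Tietze-Nakajima theorem. It continues with a reverse Cauchy-Schwarz
inequality and its equality case, the sharpness of the cones, and the existence
of normals to spacelike and null hyperplanes. These results and the injectivity
of the Legendre map show that any two cones have convex hull $V$, hence that each
cone meets the opposite of every other, and the count follows.

We replace this chain with one observation (Lemma \ref{key}). If $A$ and $B$ are
distinct components of $I$ and $w\in A-B$, then $L(x)L(x-w)$ has a maximum on
$A\cap(w+B)$. At the maximum the momenta of $x\in A$ and $x-w\in B$ point in
opposite directions. Under reversibility, the injectivity of the Legendre map
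then gives $B=-A$. No inequality between timelike vectors and no convex
separation are needed. Convexity enters the count only to exclude $A=-A$.

The three preliminary lemmas are known, and we prove each in a few lines so that
nothing is assumed from \cite{min}. The ideas in their proofs come from there:
minimization on a sphere and the regularity of the null set (Theorem 1, Lemma 1
and Proposition 1 of \cite{min}), the second derivative test along a segment
(Theorem 2), and the covering argument for the Legendre map (Theorem 6). The new
step is Lemma \ref{key}.

Question (ii) was recorded as open by Lu, Minguzzi and Ohta
\cite[Remark 2.6]{lmo}, and S\'anchez's survey \cite{sanchez} states the bound on
the number of cones only in the reversible case. We answer it affirmatively in
Section \ref{nonrev}. That section uses the Brouwer degree and is not needed for
the answer to (i).

\section{The cones of one tangent space}

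Let $(V,L)$ be a Lorentz-Minkowski space. We fix a Euclidean scalar product on
$V$, denoted by a dot, with norm $|\cdot|$ and unit sphere $S\cong S^n$. It lets
us regard $g_v$ as a symmetric operator, and the Legendre map as the gradient
$\ell=\nabla L$. For $v\ne0$ and $s>0$, homogeneity gives
\begin{equation}\label{euler}
\ell(sv)=s\,\ell(v),\qquad \ell(v)=g_vv\ne0,\qquad g_v(v,v)=2L(v).
\end{equation}
It also shows that $L$ is continuous on $V$, with $L(0)=0$. Thus $I$ is open and
$0\notin I$. Each component of $I$ is open and invariant under positive
dilations, and $L$ vanishes on its boundary. Closures and boundaries are taken in
$V$.

\subsection{Existence and separation of the timelike cones}

\begin{lemma}\label{sep}
The set $I$ is non-empty, and the closures of two distinct components of $I$ have
only the origin in common.
\end{lemma}

\begin{proof}
Let $u$ minimize $L$ on $S$. The function $L(v)-L(u)|v|^2$ is non-negative and
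vanishes at $u$, so $g_u(d,d)\ge2L(u)|d|^2$ for every $d$. Since $g_u$ has a
negative direction, $L(u)<0$.

Suppose that $v\ne0$ lies in the closures of two distinct components. Then
$L(v)=0$. As $\ell(v)\ne0$, we can take $L$ as one of the coordinates of a chart
centered at $v$. The trace of $I$ on a small coordinate cube is then a half-cube.
It is connected and meets both components, a contradiction.
\end{proof}

\subsection{Convexity of the components}

\begin{lemma}\label{conv}
Every component $A$ of $I$ is convex, and for $a,b\in A$
\begin{equation}\label{max}
L\le\max\{L(a),L(b)\}\quad\text{on the segment }[a,b].
\end{equation}
\end{lemma}

\begin{proof}
First suppose that $[a,b]\subset A$. If (\ref{max}) fails, then $L|_{[a,b]}$ has
a maximum at an interior point $v$, so that $d=b-a\ne0$ satisfies
\begin{equation}\label{test}
g_v(v,d)=0,\qquad g_v(d,d)\le0 .
\end{equation}
This is impossible, because $g_v(v,v)<0$ and a Lorentzian form is positive
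definite on the orthogonal complement of a timelike vector.

Now fix $a\in A$. The set of $b\in A$ with $[a,b]\subset A$ is open and contains
$a$. It is also closed in $A$, since (\ref{max}) passes to a limit point $b\in A$
and gives $L<0$ on $[a,b]$. As $A$ is connected, this set is all of $A$.
\end{proof}

\subsection{Injectivity of the Legendre map}

The hypothesis on the dimension enters only through the next lemma.

\begin{lemma}\label{leg}
Let $\dim V\ge3$. The map $G=\ell/|\ell|\colon S\to S$ is a $C^1$ diffeomorphism.
In particular, if $v,v'\ne0$ and $\ell(v')$ is a positive multiple of $\ell(v)$,
then $v'$ is a positive multiple of $v$.
\end{lemma}

\begin{proof}
If $d\in T_vS$ is in the kernel of $\dd G$, then $g_vd$ is proportional to
$\ell(v)=g_vv$. Hence $d$ is proportional to $v$, and so $d=0$. Thus $G$ is a
local diffeomorphism of the compact connected manifold $S$ to itself, hence a
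covering. It has one sheet because $S^n$ is simply connected for $n\ge2$. The
last claim follows from (\ref{euler}).
\end{proof}

\subsection{Opposite momenta and the number of cones}

\begin{lemma}\label{key}
If $A$ and $B$ are distinct components of $I$, there are $a\in A$ and $b\in B$
such that $\ell(b)$ is a negative multiple of $\ell(a)$.
\end{lemma}

\begin{proof}
Choose $a_0\in A$ and $b_0\in B$, let $w=a_0-b_0$, and consider the open set
\[
D=\{x\in A\colon x-w\in B\}\ni a_0 .
\]
It is bounded. Otherwise there would be $x_j\in D$ with $|x_j|\to\infty$ and
$x_j/|x_j|\to e\in S$. Then also $(x_j-w)/|x_j|\to e$, so
$e\in\overline A\cap\overline B$, contrary to Lemma \ref{sep}.

The continuous function $f(x)=L(x)L(x-w)$ is positive on $D$. It vanishes on
$\p D$, where $x\in\p A$ or $x-w\in\p B$. Therefore it attains its maximum over
$\overline D$ at a point $a\in D$. With $b=a-w\in B$, the equation
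$\nabla f(a)=0$ reads
\[
L(b)\,\ell(a)+L(a)\,\ell(b)=0,
\]
and both $L(a)$ and $L(b)$ are negative.
\end{proof}

In Minkowski spacetime $D$ is a chronological diamond and $a$ is its center. We
can now answer question (i).

\begin{theorem}[Minguzzi]\label{main}
If $\dim V\ge3$ and $L$ is reversible, then $I$ has exactly two components, and
they are opposite to each other.
\end{theorem}

\begin{proof}
By Lemma \ref{sep} there is a component $A$. By reversibility $-A$ is a component
too, and $-A\ne A$ because $A$ is convex and does not contain the origin.

Let $B\ne A$ be any component, and take $a\in A$, $b\in B$ as in Lemma \ref{key}.
Since $L$ is even, $\ell(-b)=-\ell(b)$, which is a positive multiple of
$\ell(a)$. By Lemma \ref{leg}, $-b$ is a positive multiple of $a$. Thus $b\in-A$,
and $B=-A$.
\end{proof}

The description of the causal cones given in \cite{min} follows.

\begin{corollary}\label{cor}
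Under the hypotheses of Theorem \ref{main}, the set $\{L\le0\}$ is the union of
two closed convex cones $\overline A$ and $-\overline A$ which meet only at the
origin. They are strictly convex: the open segment joining two linearly
independent vectors of one cone consists of timelike vectors.
\end{corollary}

\begin{proof}
Every $v\ne0$ with $L(v)=0$ lies in $\overline I$, because $\ell(v)\ne0$. The
first claim then follows from Theorem \ref{main} and Lemmas \ref{sep} and
\ref{conv}. Let $a,b$ be linearly independent vectors of one of the closed cones,
so that $L\le0$ on $[a,b]$. If $L(v)=0$ at an interior point $v$, then
(\ref{test}) holds with $d=b-a$. For a Lorentzian form and a null vector $v\ne0$,
these relations force $d$ to be proportional to $v$. Then so are $a$ and $b$, a
contradiction.
\end{proof}

\begin{remark}
The upper bound in Theorem \ref{main} uses neither convexity nor the signature.
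For a reversible Lagrangian with non-degenerate Hessian of any signature, the
same proof shows that $\{L<0\}$ has at most two components when $\dim V\ge3$.
\end{remark}

\subsection{Degree theory and the non-reversible case}\label{nonrev}

We use the following standard property of the Brouwer degree
\cite[\S\S5--6]{milnor}, \cite[Chap.~5]{hirsch}. Let $X$ be a $C^1$ vector field
on the shell $r\le|v|\le R$, where $0<r<R$. Suppose that $X$ does not vanish on
the boundary and that $\dd X$ is invertible at every zero. Then the zeros are
finite in number, and
\begin{equation}\label{deg}
\sum_{X(v)=0}\operatorname{sign}\det\dd X(v)=\deg X_R-\deg X_r ,
\end{equation}
where $X_t\colon S\to S$ is the map $u\mapsto X(tu)/|X(tu)|$.

\begin{theorem}\label{gen}
If $\dim V\ge3$, then $I$ has exactly two components, whether or not $L$ is
reversible.
\end{theorem}

\begin{proof}
Call $u\in S$ an {\em axis} if $\ell(u)=-\lambda u$ for some $\lambda>0$. By
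(\ref{euler}) we then have $2L(u)=-\lambda$, so every axis is timelike.

Each component $A$ of $I$ contains exactly one axis. Indeed, a point $u$
minimizing $L$ on $\overline A\cap S$ has $L(u)<0$ and so lies in $A$. It is thus
stationary for $L|_S$, which gives $\ell(u)=2L(u)u$. If $u,u'\in A$ are axes,
labelled so that $L(u')\le L(u)$, then (\ref{max}) yields
\[
0\ge\ell(u)\cdot(u'-u)=\lambda(1-u\cdot u'),
\]
and hence $u'=u$.

To count the axes, consider on $V\backslash0$ the field
\[
X(v)=\ell(v)+v/|v|,\qquad\text{that is,}\qquad X(tu)=t\,\ell(u)+u
\quad(u\in S,\ t>0).
\]
Its zeros are the points $u/\lambda$ with $u$ an axis, one for each axis. At such
a point $\dd X=g_u+\lambda\Pi$, where $\Pi$ is the Euclidean orthogonal
projection onto $u^\perp$. Since $g_uu=-\lambda u$, the Lorentzian operator $g_u$
preserves $u^\perp$ and is positive definite there. Thus $\dd X$ has the
eigenvalue $-\lambda$ along $u$ and is positive definite on $u^\perp$, so
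$\det\dd X<0$.

Choose $r,R>0$ with $r|\ell|<1<R|\ell|$ on $S$. All zeros of $X$ lie in
$r<|v|<R$. Shrinking the shorter of the two summands of $X$ to zero shows that
$X_r$ is homotopic to the identity and that $X_R$ is homotopic to $G$. By
(\ref{deg}), the number $k$ of components is finite and
\begin{equation}\label{count}
k=1-\deg G .
\end{equation}
Finally, differentiating $\ell(tu)=t\,|\ell(u)|\,G(u)$ in oriented orthonormal
frames gives $|\ell(u)|^{n+1}\det\dd G(u)=\det g_u<0$. So the diffeomorphism $G$
of Lemma \ref{leg} reverses orientation. Hence $\deg G=-1$ and $k=2$.
\end{proof}

The proof of Corollary \ref{cor} applies here as well. It shows that $\{L\le0\}$
consists of two strictly convex cones, not necessarily opposite, which meet only
at the origin.

\begin{remark}
Equation (\ref{count}) also holds in the plane, and in Example \ref{ex} we have
$\deg G=1-k$. The equation is a version of Khimshiashvili's formula, which
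relates the degree of a gradient to the Euler characteristic of the negative set
of an analytic germ \cite{khim}; see \cite{fk} for a statement. Ouyang and
Milzarek \cite[Lemma 4.2]{om} have given a version for definable $C^1$ functions
that are positively homogeneous of degree two. In our setting the signature makes
every zero of $X$ non-degenerate and of the same sign, so the direct count above
suffices.
\end{remark}

\section{Conclusions}

In the reversible case the bound on the number of light cones rests on two facts.
Any two cones carry oppositely directed momenta, as one sees by maximizing a
product on a diamond. In dimension at least three, the direction of a momentum
determines that of the velocity. Together they force any two distinct cones to be
opposite.

Without reversibility, the number of cones is determined by the degree of the
normalized Legendre map and is again two. Hence a Lorentz-Finsler manifold in
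Beem's sense, of dimension at least three, has exactly two timelike cones at
every point.

\end{document}
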